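\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Half-turn symmetric alternating sign matrices\\ and the three roots of a cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Stroganov's formula~(\ref{result}) for the refined
enumeration of half-turn symmetric alternating sign matrices of even
order~\cite{St2}. The generating function is a product of two factors, each
fixed by a three-term relation. We solve both relations at once by an
integral between two roots of a cubic. The only result quoted without proof
is the symmetry of a six-vertex state sum in its row parameters. No earlier
enumeration formula is needed. The nonlinear recurrence on which the original
proof rests is not needed either; we derive it separately at the end.
\end{abstract}

\begin{center}{\bf 1. Six-vertex model with half-turn symmetric boundary}
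\end{center}

Consider a square integer matrix in which every row and column has sum $1$,
and all partial sums, taken from the left or from the top, are $0$ or $1$.
This is an {\it alternating sign matrix}. A matrix $A$ of order $2n$ is
{\it half-turn symmetric} if $A_{ij}=A_{2n+1-i,2n+1-j}$. Let $H_{2n}$ be the
number of such alternating sign matrices, and let $H_{2n}(r)$ count those in
which the only nonzero entry of the first column lies in row $r$.

Give the rows the parameters $x_1,\dots,x_n,x_n,\dots,x_1$ and the columns
the parameters $y_1,\dots,y_n,y_n,\dots,y_1$. Put
\[
a(u)=\sin(\pi/3+u),\qquad b(u)=\sin(\pi/3-u),\qquad c=\sqrt3/2 .
\]
A nonzero entry has weight $c$. A zero entry with row parameter $x$ and
column parameter $y$ has weight $a(x-y)$ if the sum to its left equals the
sum above it, and weight $b(x-y)$ otherwise. The half-turn replaces both of
these sums by their complements to $1$, so opposite entries have equal
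weights. The weight of a matrix is the product over one entry from each
opposite pair. We denote by $W_n(x;y)$ the total weight of the half-turn
symmetric matrices of order $2n$, with $W_0=1$.

Write the partial sums on the edges of a square lattice, reading $0$ as an
arrow pointing right or up, and $1$ as an arrow pointing left or down. Then
$a,b,c$ become the six-vertex weights with crossing parameter $2\pi/3$. We
use one standard consequence of the Yang--Baxter equation, the commutativity
of the operators $B(x)$~\cite{Ko,KBI}:

\begin{quote}\it
On a rectangular lattice with inward arrows at both sides and any fixed
arrows at the top and bottom, the state sum is symmetric in the row
parameters.
\end{quote}

Stroganov~\cite{St2} found $H_{2n}(r)$ in several stages. He started from
Kuperberg's factorization of $W_n$~\cite{Ku}, showed that each factor is
symmetric in all $2n$ parameters, and built a nonlinear recurrence coupling
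the factors. He then used the known formulas for the total and refined
numbers of alternating sign matrices~\cite{Z0,Z1} and for
$H_{2n}$~\cite{Ku}. Section~3 replaces everything after the factorization
and the three-term relation by one change of variable in an integral.
Sections~1 and~2 reprove these two facts, so that the argument is complete.
The method there is that of Korepin, Izergin and Kuperberg~\cite{Ko,Iz,Ku}
and of Stroganov~\cite{St1,St2}.

By a {\it form of degree $d$} in $u$ we mean a homogeneous polynomial of
degree $d$ in $\cos u$ and $\sin u$. Equivalently, it is a combination of the
functions $e^{\ii\kappa u}$ with $\kappa=d,d-2,\dots,-d$. Such a form is
determined by its values at $d+1$ points distinct modulo $\pi$. The state sum
has four properties.

\medskip
(A) {\it $W_n$ is a form of degree $2n-1$ in $y_1$.} Compute the weight from
the left half of the matrix. Only the first column involves $y_1$, and it has
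$2n-1$ zeros.

\medskip
(B) {\it $W_n$ is symmetric in $x_1,\dots,x_n$.} Compute the weight from the
upper half. The possible upper halves are the $n\times2n$ matrices with
partial sums $0$ or $1$, row sums $1$, and column sums satisfying
$\sigma_j+\sigma_{2n+1-j}=1$. Apply the quoted symmetry to each fixed choice
of the $\sigma_j$.

\medskip
(C) {\it $W_n(-x;-y)=W_n(x;y)$.} Reversing the order of the columns
interchanges the weights $a$ and $b$, and $a(-u)=b(u)$.

\medskip
(D) {\it If $y_1=x_1+\pi/3$, then}
\begin{equation}\label{redW}
W_n=\Lambda^2\,W_{n-1},\qquad
\Lambda=c\prod_{j=2}^n b(x_1-y_j)\,b(x_j-y_1),
\end{equation}
{\it where $W_{n-1}$ depends on the remaining parameters.} Indeed, a zero in
the upper left corner now has weight $a(-\pi/3)=0$. So we may assume
$A_{11}=A_{2n,2n}=1$. The rest of the border is then zero, and the interior
is an arbitrary half-turn symmetric alternating sign matrix of order $2n-2$.
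All zeros in the first row and the first column have weight $b$. The first
row contributes $c^2\prod_{j\ge2}b(x_1-y_j)^2$, because $b(x_1-y_1)=c$. Rows
$2,\dots,2n-1$ of the first column contribute $\prod_{j\ge2}b(x_j-y_1)^2$.

\medskip
These properties determine $W_n$ from $W_{n-1}$. By (B) and (D) we know its
values at $y_1=x_i+\pi/3$, and then by (C) at $y_1=x_i-\pi/3$. For generic
$x$ these $2n$ points are distinct modulo $\pi$, which suffices by (A).

\begin{center}{\bf 2. Two determinants and a three-term relation}
\end{center}

Write $a_{ij}=a(x_i-y_j)$ and $b_{ij}=b(x_i-y_j)$, and consider
\begin{equation}\label{det}
D_n=\frac{\prod_{i,j}a_{ij}b_{ij}}
{\prod_{i<j}\sin(x_i-x_j)\sin(y_j-y_i)}\;
\det\left(\frac{m_{ij}}{a_{ij}b_{ij}}\right)_{i,j=1}^n,\qquad D_0=1 .
\end{equation}
The choice $m_{ij}=c$ gives the Izergin--Korepin determinant $Z_n$. The
choice $m_{ij}=a_{ij}+b_{ij}$ gives Kuperberg's determinant $V_n$. We treat
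them together, putting $k=1$ for $Z_n$ and $k=2$ for $V_n$.

The numerator of (\ref{det}), including the determinant, is a form of degree
$2n-3+k$ in each parameter. Up to a monomial, it is therefore a polynomial in
the $e^{2\ii x_i}$ and the $e^{2\ii y_j}$. It is antisymmetric in each of
these two sets, so the denominator divides it. Thus $D_n$ is a trigonometric
polynomial, and a form of degree $n-2+k$ in each parameter. Properties (B)
and (C) for $D_n$ can be read off from (\ref{det}).

At $y_1=x_1+\pi/3$ we have $a_{11}=0$ and $m_{11}=c$, and only the terms of
the determinant containing its $(1,1)$ entry survive. Moreover,
$a_{1j}a_{j1}=\sin(x_1-x_j)\sin(y_j-y_1)$ cancels against the denominator.
Hence
\begin{equation}\label{redD}
D_n=\Lambda\,D_{n-1}\qquad\text{at } y_1=x_1+\pi/3 .
\end{equation}
So the product $Z_nV_n$ has properties (A)--(D), and induction gives
Kuperberg's factorization
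\begin{equation}\label{factor}
W_n=Z_nV_n .
\end{equation}

Now let $u$ be any one of the $2n$ parameters, let $u_1,\dots,u_{2n-1}$ be
the others, and put
\begin{equation}\label{fdef}
f(u)=D_n\prod_{i=1}^{2n-1}\sin(u-u_i).
\end{equation}
This is a form of degree $3n-3+k$. The identities
\begin{equation}\label{trig}
4\,a(u)\,b(u)\sin u=\sin3u,\qquad a(u)+b(u)=2c\cos u
\end{equation}
show that, for generic $u_i$ and up to a factor independent of $u$, it equals
\[
\prod_{i,j}\sin3(x_i-y_j)\;
\det\left(\frac{\sin k(x_i-y_j)}{\sin3(x_i-y_j)}\right).
\]
Expand the determinant along the one row or column that involves $u$. Each
term is some $\sin k(u-u_i)$ times a function of period $2\pi/3$. Since $k$
is $1$ or $2$, we get Stroganov's relation
\begin{equation}\label{three}
f(u)+f(u+2\pi/3)+f(u+4\pi/3)=0 .
\end{equation}
By continuity it holds for all values of the $u_i$.

Let $E_{n,k}$ be the space of forms of degree $3n-3+k$ satisfying
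(\ref{three}). It is spanned by those $e^{\ii\kappa u}$ for which $\kappa$ is
not divisible by $3$. For $k=1$ we discard $n-1$ of $3n-1$ frequencies, and
for $k=2$ we discard $n$ of $3n$. In both cases $2n$ frequencies remain.

\begin{center}{\bf 3. The main idea: three roots of a cubic}
\end{center}

Put $y_1=-u$ and set all other parameters to zero. Write $D_n(u)$ for the
resulting function, and $a,b$ for $a(u),b(u)$. The space $E_{n,k}$ is
invariant under $u\to-u$, so $D_n(u)\sin^{2n-1}u$ belongs to it.

Up to a constant factor, at most one nonzero element
$\sum\gamma_\kappa e^{\ii\kappa u}$ of $E_{n,k}$ vanishes to order $2n-1$ at
$u=0$. Indeed, the equations $\sum\gamma_\kappa\kappa^l=0$,
$0\le l\le2n-2$, form a Vandermonde system of rank $2n-1$ in $2n$ unknowns.
It is therefore enough to exhibit one such element.

Consider the three numbers $\rho_j=-\cos(u+2\pi j/3)/\sqrt3$, that is,
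\[
3\rho_0=-a-b,\qquad 3\rho_1=2a-b,\qquad 3\rho_2=2b-a,
\]
and define
\begin{equation}\label{F}
F_k(u)=\int_{\rho_2}^{\rho_1}
\bigl[(z-\rho_0)(\rho_1-z)(z-\rho_2)\bigr]^{n-1}(3z)^{k-1}\,dz .
\end{equation}
The shift $u\to u+2\pi/3$ permutes the $\rho_j$ cyclically, so it leaves the
integrand unchanged. Relation (\ref{three}) for $F_k$ is thus simply
\[
\int_{\rho_2}^{\rho_1}+\int_{\rho_0}^{\rho_2}+\int_{\rho_1}^{\rho_0}=0 .
\]
Next substitute $z=\tau\rho_1+(1-\tau)\rho_2$. Since
$\rho_1-\rho_2=a-b=\sin u$, we find
\[
F_k(u)=J_k(a,b)\,\sin^{2n-1}u,
\]
where
\begin{equation}\label{J}
J_k(a,b)=\int_0^1\bigl[\tau(1-\tau)(\tau a+(1-\tau)b)\bigr]^{n-1}
\bigl[(3\tau-1)a+(2-3\tau)b\bigr]^{k-1}d\tau .
\end{equation}
The polynomial $J_k$ is homogeneous of degree $n-2+k$. It is nonzero, because
\begin{equation}\label{norm}
J_k(1,1)=\int_0^1[\tau(1-\tau)]^{n-1}d\tau=\frac{(n-1)!^2}{(2n-1)!}.
\end{equation}
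Hence $F_k$ is the required element of $E_{n,k}$, and
\begin{equation}\label{ZVJ}
Z_n(u)=\mathrm{const}\cdot J_1(a,b),\qquad
V_n(u)=\mathrm{const}\cdot J_2(a,b).
\end{equation}

The uniqueness argument is from \cite{St1}. There the case $k=1$ is solved by
computing the Fourier coefficients and passing to a differential equation.
Colomo and Pronko~\cite{CP} obtained the integral $J_1$ from the known
refined enumeration of alternating sign matrices. Integrals of the type
(\ref{F}) were used by Bandlow and Musiker~\cite{BM}, following Felder and
Veselov~\cite{FV}, to construct quasi-invariants of symmetric groups. What we
add is the observation that they solve (\ref{three}) for both determinants,
directly in the variables $a,b$ needed for counting.

\begin{center}{\bf 4. Application to the refined enumeration}
\end{center}

Keep the specialization of Section~3, and compute weights from the left half
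of a matrix. Every entry outside the first column has weight $c$. In the
first column the zeros above the $1$ have weight $a$, and those below it have
weight $b$. So (\ref{factor}) and (\ref{ZVJ}) give
\[
\sum_{r=1}^{2n}H_{2n}(r)\,a^{r-1}b^{2n-r}
=\mathrm{const}\cdot J_1(a,b)\,J_2(a,b).
\]
Both sides are homogeneous of degree $2n-1$, and $t=a/b$ takes infinitely
many values. We therefore have a polynomial identity in $t$, whose constant
is fixed at $t=1$ by (\ref{norm}). For every $n\ge1$,
\begin{equation}\label{gen}
\frac1{H_{2n}}\sum_{r=1}^{2n}H_{2n}(r)\,t^{r-1}
=\frac{(2n-1)!^2}{(n-1)!^4}\;J_1(t,1)\,J_2(t,1).
\end{equation}

It remains to extract coefficients. Let $n\ge2$. The binomial theorem and the
beta integral give
\begin{equation}\label{J1}
[t^p]\,J_1(t,1)=\frac{(n-1)!}{(3n-2)!}\,
\frac{(n+p-1)!\,(2n-p-2)!}{p!\,(n-1-p)!},\qquad 0\le p\le n-1 .
\end{equation}
For $J_2$ let $0\le p\le n$ and $q=n-p$. The term $(3\tau-1)a$ in (\ref{J})
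contributes to the coefficient of $a^pb^q$ the amount
\begin{multline*}
\binom{n-1}{p-1}\int_0^1\tau^{n+p-2}(1-\tau)^{n+q-1}(3\tau-1)\,d\tau\\
=\frac{(n-1)!\,(n+p-2)!\,(n+q-2)!}{(3n-1)!\,p!\,q!}\;p\,(n+q-1)(3p-2).
\end{multline*}
The term $(2-3\tau)b$ contributes the same with $p$ and $q$ interchanged.
Since
\[
p(n+q-1)(3p-2)+q(n+p-1)(3q-2)=(3n-2)(n^2-n-pq),
\]
we obtain
\begin{equation}\label{J2}
[t^p]\,J_2(t,1)=\frac{(n-1)!\,(3n-2)}{(3n-1)!}\,
\frac{(n^2-n-pq)\,(n+p-2)!\,(n+q-2)!}{p!\,q!}.
\end{equation}
Insert (\ref{J2}) with $p=s-1$ and (\ref{J1}) with $p=r-s$ into (\ref{gen}).
This proves the main result: {\it for $n\ge2$ and $1\le r\le 2n$,}
\begin{equation}\label{result}
\begin{split}
\frac{H_{2n}(r)}{H_{2n}}={}&\frac{(2n-1)!^2}{(n-1)!^2\,(3n-3)!\,(3n-1)!}\\
&\times\sum_s
\frac{\bigl(n^2-ns+(s-1)^2\bigr)\,(n+s-3)!\,(2n-s-1)!}{(s-1)!\,(n-s+1)!}\\
&\qquad\times\frac{(n+r-s-1)!\,(2n-r+s-2)!}{(r-s)!\,(n-r+s-1)!},
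\end{split}
\end{equation}
{\it where $\max(1,r-n+1)\le s\le\min(r,n+1)$.}

For $r\le n$ the range is $1\le s\le r$, and this is the formula
of~\cite{St2}. For $n=1$ that formula contains $(-1)!$, and one should use
(\ref{gen}), whose right-hand side is then $(1+t)/2$.

The total number comes out as well. Deleting the border shows that
$H_{2n}(1)=H_{2n-2}$, so the case $r=1$ of (\ref{result}) reads
\[
\frac{H_{2n-2}}{H_{2n}}
=\frac{(2n-1)!^2\,(2n-2)!^2}{(n-1)!^2\,(3n-3)!\,(3n-1)!}.
\]
With $H_2=2$, this is the enumeration conjectured by Robbins~\cite{Ro} and
proved by Kuperberg~\cite{Ku}. For example, $H_6=140$, and for $n=3$ the
right-hand side of (\ref{gen}) is $(2+3t+2t^2)(1+t+t^2+t^3)/28$. The numbers
$H_6(r)$ are thus $10,25,35,35,25,10$.

\begin{center}{\bf 5. The nonlinear recurrence}
\end{center}

The proof of (\ref{result}) is complete. The other result of \cite{St2} is a
closed recurrence for $Z_n$ and $V_n$ with arbitrary parameters. It also
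follows quickly from Section~2. The argument is a condensed version of
Stroganov's.

Denote the parameters by $u_0,\dots,u_{2n-1}$, and let
$P=\det(e^{\ii\kappa u_j})$, where $\kappa$ runs over the $2n$ frequencies of
$E_{n,k}$. The exponentials are linearly independent, so $P$ is not
identically zero. Consequently, {\it the elements of $E_{n,k}$ vanishing at
$2n-1$ generic points form a line.} As functions of any one parameter, both
$P$ and $D_n\prod_{i<j}\sin(u_i-u_j)$ belong to $E_{n,k}$ and vanish at the
other parameters. Their ratio is thus independent of every parameter. Hence
$D_n$ is symmetric in all $2n$ of them (see \cite{St1,St2,Ok}), and
(\ref{redD}) takes the form
\begin{equation}\label{redsym}
D_n(v,v+\pi/3,u_1,\dots,u_{2n-2})
=c\,D_{n-1}(u_1,\dots,u_{2n-2})\prod_{i=1}^{2n-2}\sin(v+2\pi/3-u_i).
\end{equation}

Fix generic $u_1,\dots,u_{2n-1}$. Write $Z(u)=Z_n(u,u_1,\dots,u_{2n-1})$,
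define $V(u)$ likewise, and put
\begin{align*}
L&=\det\begin{pmatrix}
Z(u)\cos3u&Z(v)\cos3v&Z(w)\cos3w\\
Z(u)\sin3u&Z(v)\sin3v&Z(w)\sin3w\\
V(u)&V(v)&V(w)\end{pmatrix},\\[1ex]
R&=\sin(u-v)\sin(u-w)\sin(w-v)\,Z_{n+1}(u,v,w,u_1,\dots,u_{2n-1}).
\end{align*}
After multiplication by $\prod_i\sin(u-u_i)$, both become elements of
$E_{n+1,1}$ in the variable $u$, vanishing at $v,w,u_1,\dots,u_{2n-1}$. So
$S_n=L/R$ is independent of $u$. It is symmetric in $u,v,w$, and hence
independent of $v$ and $w$ too.

To evaluate $S_n$, take $w=v+\pi/3$. Expanding $L$ along its last row, and
applying (\ref{redsym}) and (\ref{trig}) to $R$, we get
\begin{align*}
L&=-Z(u)\sin3(u-v)\,\bigl[V(v)Z(w)+Z(v)V(w)\bigr],\\
R&=-\frac3{16}\,Z(u)\sin3(u-v)\prod_{i=1}^{2n-1}\sin(v+2\pi/3-u_i).
\end{align*}
Finally take $v=u_{2n-1}$. By (\ref{redsym}), $Z(w)$ and $V(w)$ are then equal
to the last product times $Z_{n-1}$ and $V_{n-1}$ respectively, both evaluated
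at $u_1,\dots,u_{2n-2}$. We arrive at Stroganov's recurrence
\begin{equation}\label{rec}
L=S_nR,\qquad
S_n=\frac{16}3\,\bigl[V(u_{2n-1})\,Z_{n-1}+Z(u_{2n-1})\,V_{n-1}\bigr],
\end{equation}
which holds for all parameters by continuity. The same argument in
$E_{n+1,2}$ proves (\ref{rec}) with $Z$ and $V$ interchanged, and this closes
the system.

\end{document}
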